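\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{alg}{Improving a partition}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}

\title{Clique factors in hypergraphs without absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $t>k\ge3$, let $t^k(n,t)$ be the least minimum codegree that forces a
$K_t^k$-factor in a $k$-graph of order $n$. The main theorem of Lo and
Markstr\"om~\cite{LM15} states that $t^k(n,t)\le(1-\beta(k,t)+o(1))n$ for an
explicit function $\beta$. In particular, $t^3(n,4)\le(3/4+o(1))n$. We give a
short proof which needs no absorbing set, almost perfect tiling, nibble or
regularity lemma.

For all but finitely many pairs $(k,t)$, including every pair with $k=3$, we
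quote only Farkas' lemma, Hoeffding's inequality and Erd\H{o}s' theorem on
complete partite hypergraphs. The remaining pairs have $t\in\{2k-2,2k-1\}$.
For these we also quote a published theorem on fractional factors, on which
the original proof relies throughout. There appears to be a gap in the proof
of that theorem. Without it, we obtain $(1-1/t)\beta(k,t)$ in place of
$\beta(k,t)$ for the remaining pairs.
\end{abstract}

\section{Introduction}

An \emph{$F$-factor} in a graph or hypergraph $H$ is a collection of copies of
$F$ whose vertex sets partition $V(H)$. By the theorem of Hajnal and
Szemer\'edi~\cite{HS}, minimum degree $(1-1/t)n$ forces a $K_t$-factor in a
graph whose order $n$ is a multiple of~$t$. We consider the corresponding
problem for $k$-uniform hypergraphs, or \emph{$k$-graphs}. Write $K_t^k$ for
the complete $k$-graph of order~$t$, and $\delta_{k-1}(H)$ for the least
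number of edges of $H$ containing a set of $k-1$ vertices. For $t\mid n$, let
$t^k(n,t)$ be the least $d$ such that $\delta_{k-1}(H)\ge d$ forces a
$K_t^k$-factor in a $k$-graph $H$ of order~$n$.

For integers $t>k\ge3$ and $l\ge0$, set
\[
\beta(k,t,l)=\min\left\{
\frac{2}{\binom{t}{k-1}+\binom{l+1}{k-1}+\binom{t-l-1}{k-1}},\
\frac1{\binom{t-1}{k-1}+\binom{l}{k-1}},\
\frac1{2\binom{2l+1}{k-1}}\right\}.
\]
Let $\beta(3,t)=2/(t^2-3t+4)$. For $k\ge4$, let $\beta(k,t)$ be the maximum of
$\beta(k,t,l)$ over the integers $l$ with $(k-2)/2\le l\le(t-2)/2$. Our
subject is the following result.

\begin{thm}[Lo and Markstr\"om {\cite[Theorem~1.4]{LM15}}]\label{thm:LM}
Let $t>k\ge3$ and $\gamma>0$. Then $t^k(n,t)\le(1-\beta(k,t)+\gamma)n$ for
every sufficiently large multiple $n$ of~$t$.
\end{thm}

Together with a construction of Pikhurko~\cite{Pik}, this gives
$t^3(n,4)=(3/4+o(1))n$. The proof in~\cite{LM15} partitions the vertices into
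`closed' classes, merges the classes by counting `bridges', and builds an
absorbing set. It then quotes an almost perfect tiling from~\cite{LM13}, where
it is derived from a fractional factor by the nibble.

Keevash and Mycroft~\cite{KM} found $t^3(n,4)$ exactly for large $n$. They
used a general theory of hypergraph matchings, for which Han~\cite{Han} later
gave a proof by absorption. Lang~\cite{Lang} showed that every tiling
threshold is determined by the thresholds for fractional tilings, integral
tilings and covers. Using this, Delcourt, Henderson, Lesgourgues and
Postle~\cite{DHLP} recently improved $\beta(k,t)$ by a power of $\log t$ when
$k$ is fixed and $t$ is large. We use none of these results.

Call a pair $(k,t)$ \emph{critical} if $k\ge4$, $t\in\{2k-2,2k-1\}$ and
$(k,t)\ne(4,6)$. We prove the next theorem from three classical facts, which
are stated in Section~\ref{sec:tools}.

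\begin{thm}\label{thm:main}
There is an absolute constant $k_0$ for which the following statements hold.
\begin{itemize}
\item[\rm(i)] Theorem~\ref{thm:LM} holds for every pair that is not critical.
\item[\rm(ii)] Theorem~\ref{thm:LM} holds for every critical pair with
$k\ge k_0$.
\item[\rm(iii)] For every pair, Theorem~\ref{thm:LM} holds with
$(1-1/t)\beta(k,t)$ in place of $\beta(k,t)$.
\end{itemize}
\end{thm}

Part~(i) contains the whole case $k=3$ and both ranges of
\cite[Corollary~1.5]{LM15}. In Section~\ref{sec:remarks} we deduce
Theorem~\ref{thm:LM} for \emph{all} pairs from our lemmas and the fractional
theorem of~\cite{LM13} which underlies the original proof. However, as we
explain there, one inequality in the proof of that theorem appears to be
invalid. So for the finitely many critical pairs with $k<k_0$, our proof of
the full bound should be regarded as conditional, as should the original one.
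For all other pairs, Theorem~\ref{thm:main} removes this dependence.

A \emph{fractional factor} of $H$ is a non-negative weighting of the copies of
$K_t^k$ such that the copies through each vertex have total weight~$1$. A
$k$-graph $H$ of order $n$ is \emph{$\alpha$-dense} if $t\mid n$ and
$\delta_{k-1}(H)\ge(1-\alpha)n+t$. Given $k$ and $t$, we call $\alpha$
\emph{admissible} if $0<\alpha\le\beta(k,t)$ and every sufficiently large
$\alpha$-dense $k$-graph has a fractional factor.

\begin{lma}[Rounding lemma]\label{lma:round}
If $\alpha$ is admissible and $\gamma>0$, then
$t^k(n,t)\le(1-\alpha+\gamma)n$ for every sufficiently large multiple $n$
of~$t$.
\end{lma}

The proof starts from a partition of $V(H)$ into $t$-sets. If some part $W$
does not span a $K_t^k$, then we improve the partition as follows.

\begin{alg}\hfill
\begin{itemize}
\item[1.] Sample a bounded number of other parts. The sample inherits the
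codegree condition.
\item[2.] Blow up the sample by Erd\H{o}s' theorem, treating each part as a
single point.
\item[3.] Tile $W$ and the blow-up exactly.
\end{itemize}
\end{alg}

The blow-up is a union of whole parts, so no vertex is left over and nothing
has to be absorbed. Moreover, Step~3 is a linear problem in $k$-graphs of
bounded order. Hence it is enough to find a single configuration in places
where~\cite{LM15} has to count many.

The closest earlier work is that of Lang~\cite{Lang}. Given
Lemma~\ref{lma:lattice} below, the rounding lemma also follows from his
theorem, and we owe to that paper the combination of sampling with bounded
blow-ups. Exchanges in an extremal matching go back to Daykin and
H\"aggkvist~\cite{DH}. H\`an, Person and Schacht~\cite{HPS} used repeated
patterns among the edges of a maximum matching to find almost perfect
matchings. What we add is that, used together, these ideas give a perfect
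tiling in one step.

\section{Layout and preliminaries}

In Section~\ref{sec:round} we prove the rounding lemma, assuming a lemma on
integer combinations of cliques which is proved in Section~\ref{sec:lattice}.
In Section~\ref{sec:frac} we find fractional factors and prove
Theorem~\ref{thm:main}. The remaining critical pairs are discussed in
Section~\ref{sec:remarks}.

\subsection{Notation}

Fix $t>k\ge3$ and write
\[
r=k-1,\qquad m=\binom{t-1}{r},\qquad\beta=\beta(k,t).
\]
Note that $m\ge t-1\ge3$ and $\beta\le1/m$. Let $[a]=\{1,\dots,a\}$, and let
$\one_T$ be the indicator vector of a set~$T$. We write $T+y$ for $T\cup\{y\}$
and $T-y$ for $T\setminus\{y\}$.

Let $H$ be a $k$-graph with vertex set $V$ of size $n$, and put
$\Delta=n-\delta_{k-1}(H)$. A \emph{clique} is a vertex set all of whose
$k$-subsets are edges, and a \emph{$j$-clique} is a clique of size~$j$. An
$r$-set $S$ \emph{blocks} a vertex $y$ if $S+y$ is not an edge. Thus $S$
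blocks at most $\Delta$ vertices, including its own. Let $b_T(y)$ be the
number of $r$-subsets of $T$ that block~$y$. Then
\begin{align}
\sum_{y\in V}b_T(y)\le\binom{|T|}{r}\Delta.\label{eqn:count}
\end{align}
If $|T|\ge k$ and $y\in T$, then $b_T(y)\ge2$. Let
$L(T)=\{y\in V\setminus T:b_T(y)=0\}$. For a clique $T$, this is the set of
vertices that extend $T$ to a larger clique. We have
\begin{align}
|V\setminus L(T)|\le\max\left\{|T|,\binom{|T|}{r}\Delta\right\}.
\label{eqn:greedy}
\end{align}
If $H$ is $\beta$-dense, then $\Delta\le\beta n-t$. Hence $n\ge3t$ and
$m\Delta<n$, and by~\eqref{eqn:greedy} every clique with fewer than $t$
vertices extends to a $t$-clique.

\subsection{Three classical tools}\label{sec:tools}

\begin{lma}[Farkas]\label{lma:farkas}
Either $H$ has a fractional factor with rational weights, or there is a
function $w\colon V\to\mathbb R$ such that $w(V)<0$ and $w(T)\ge0$ for every
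$t$-clique~$T$. Here $w(T)=\sum_{v\in T}w(v)$.
\end{lma}

\begin{lma}[Hoeffding~\cite{Hoe}]\label{lma:hoeffding}
Let $\varepsilon>0$, and mark at most a proportion $p$ of the elements of a
finite set. Draw at most $s$ elements uniformly, with or without replacement.
The probability that more than $(p+\varepsilon)s$ draws are marked is at most
$e^{-2\varepsilon^2s}$.
\end{lma}

\begin{thm}[Erd\H{o}s~\cite{Erd}]\label{thm:erdos}
Let $s,b\ge1$ be integers, let $c>0$, and let $\Omega$ be a sufficiently large
finite set. Then every subset of $\Omega^s$ of size at least $c|\Omega|^s$
contains a product $I_1\times\dots\times I_s$ with $|I_1|=\dots=|I_s|=b$.
\end{thm}

\section{Proof of the rounding lemma}\label{sec:round}

We need the following lemma, whose proof is given in
Section~\ref{sec:lattice}.

\begin{lma}\label{lma:lattice}
Let $H$ be $\beta$-dense. Then every vector in $\mathbb Z^V$ whose coordinate
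sum is divisible by $t$ is an integer combination of indicator vectors of
$t$-cliques.
\end{lma}

First we solve the linear problem in Step~3.

\begin{lma}\label{lma:list}
Let $\alpha$ be admissible and let $s$ be a sufficiently large multiple
of~$t$. Let $R$ be a $k$-graph on a disjoint union $W\cup Q$, where $|Q|=s$
and $|W|\in\{0,t\}$. Suppose that every $r$-set blocks at most $\alpha s-2t$
vertices of~$Q$. Then, whenever $b=N!$ and $N$ is large, there is a list of
$t$-cliques of $R$ (with repetitions allowed) that covers each vertex of $W$
exactly once and each vertex of $Q$ exactly $b$ times.
\end{lma}

\begin{proof}
Let $\mathcal K$ be the set of $t$-cliques in~$Q$. The $k$-graph $R[Q]$ is
$\alpha$-dense, and so is $R[Q\setminus T]$ for each $T\in\mathcal K$. Hence
each $T\in\mathcal K$ has weight $1$ in some rational fractional factor
of~$R[Q]$. The average $\phi$ of these fractional factors is rational and
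positive on all of~$\mathcal K$.

For each $x\in W$, greedily choose a $(t-1)$-set $T_x\subseteq Q$ such that
$T_x+x$ is a clique. This is possible as $m(\alpha s-2t)<s$, and the sets
$T_x$ need not be disjoint. By Lemma~\ref{lma:lattice}, there are integers
$c_T$ with
\[
\sum_{x\in W}\one_{T_x}=\sum_{T\in\mathcal K}c_T\one_T.
\]
For large $N$, every $b\phi(T)-c_T$ is a non-negative integer. Take each
$T\in\mathcal K$ this many times, and each $T_x+x$ once.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:round}]
We may assume that $\gamma<\alpha$. Fix a multiple $s$ of $t$ which is large
enough for Lemma~\ref{lma:list} and satisfies
\[
r+2t\le\gamma s/4\qquad\text{and}\qquad t(s+t)^re^{-\gamma^2s/8}\le1/4.
\]
Up to isomorphism there are finitely many $R$ as in Lemma~\ref{lma:list}, so
we can fix one $b$ that works for all of them.

Let $n$ be a large multiple of $t$, and let $H$ be a $k$-graph of order $n$
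with $\Delta\le(\alpha-\gamma)n$. As $\gamma$ is arbitrary, it suffices to
find a $K_t^k$-factor in~$H$. Partition $V$ into $t$-sets so that as many
parts as possible are cliques. Suppose that some part $W$ is not a clique.

\smallskip\noindent\textbf{Step 1}\quad
Let $\Omega$ be the set of all orderings $\omega=(\omega(1),\dots,\omega(t))$
of the parts other than~$W$. Given $(\omega_1,\dots,\omega_s)\in\Omega^s$ and
$i\in[t]$, let $Q_i=\{\omega_1(i),\dots,\omega_s(i)\}$. Call the sequence
\emph{good} if it comes from $s$ distinct parts and, for each $i\in[t]$, every
$r$-subset of $W\cup Q_i$ blocks at most $\alpha s-2t$ vertices of~$Q_i$.

We claim that at least half of all sequences are good. Choose one uniformly at
random. For fixed $i$, the vertices $\omega_1(i),\dots,\omega_s(i)$ are
independent and uniform in $V\setminus W$. An $r$-set $S\subseteq W\cup Q_i$
is named by $r$ elements of $W\cup[s]$. Fix these names and condition on the
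vertices that they name. Each other $\omega_j(i)$ is then blocked by $S$ with
probability at most $\Delta/(n-t)\le\alpha-\gamma/2$. By
Lemma~\ref{lma:hoeffding}, with probability at least $1-e^{-\gamma^2s/8}$ the
set $S$ blocks at most
\[
r+(\alpha-\gamma/4)s\le\alpha s-2t
\]
vertices of~$Q_i$. There are at most $t(s+t)^r$ choices for $i$ and the names.
Also, some part is repeated with probability at most $s^2/(n/t-1)\le1/4$. The
claim follows.

\smallskip\noindent\textbf{Step 2}\quad
The \emph{pattern} of a good sequence is $(R_1,\dots,R_t)$, where $R_i$ is the
$k$-graph on $W\cup[s]$ obtained from $H[W\cup Q_i]$ by renaming $\omega_j(i)$
as~$j$. The number of patterns is bounded independently of~$n$. So
Theorem~\ref{thm:erdos} gives a product $I_1\times\dots\times I_s$ of good
sequences with a common pattern $(R_1,\dots,R_t)$, where $|I_j|=t!\,b$ for
all~$j$. Shrink each $I_j$ so that it consists of one ordering of each of $b$
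distinct parts. No part occurs in two of the sets $I_j$, because good
sequences do not repeat parts. Hence the $b$-sets
\[
V_{ij}=\{\omega(i):\omega\in I_j\}\qquad(i\in[t],\ j\in[s])
\]
are disjoint, and their union $U$ is a union of $bs$ parts. Take any clique of
$R_i$, and replace each $j\in[s]$ in it by an arbitrary vertex of~$V_{ij}$.
Since all sequences in the product have the same pattern, the result is a
clique of~$H$.

\smallskip\noindent\textbf{Step 3}\quad
Apply Lemma~\ref{lma:list} to $R_1$, and to each of $R_2,\dots,R_t$ with $W$
deleted. In the $i$th list, replace the $b$ occurrences of each $j\in[s]$ by
the $b$ distinct vertices of~$V_{ij}$. Together, the $t$ lists now partition
$W\cup U$ into $t$-cliques of~$H$. These $bs+1$ cliques replace $bs+1$ parts,
of which at most $bs$ were cliques. This contradicts the choice of the
partition.
\end{proof}

\section{Integer combinations of copies of $K_t^k$}\label{sec:lattice}

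The next proof takes the place of \cite[Section~7]{LM15}. The choice of a
clique with $l+1$ vertices on each side of a partition comes from there, as
does the idea of looking at vertices that are blocked at most once. The
argument shortens because we count around a $t$-clique rather than a
$(t-1)$-clique. The lattice formulation follows Keevash and Mycroft~\cite{KM}.

\begin{proof}[Proof of Lemma~\ref{lma:lattice}]
Let $\Lambda$ be the group generated by the indicator vectors of the
$t$-cliques. Call vertices $x$ and $y$ equivalent if
$\one_{\{x\}}-\one_{\{y\}}\in\Lambda$. Since $H$ has a $t$-clique, it suffices
to show that all vertices are equivalent. Suppose not, and split $V$ into two
non-empty unions of equivalence classes, $X$ and $Y$, with $|X|\le|Y|$.

If $T$ is a $t$-clique and $v\in T$, then every $y\in L(T-v)$ is equivalent
to~$v$, as $T-v+y$ is also a $t$-clique. Taking $v\in X$, we get
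\begin{align}
|X|\ge n-m\Delta\ge(1-m\beta)n+t.\label{eqn:X}
\end{align}

Now let $T$ be any $t$-clique that meets both $X$ and $Y$, and put
$a=|T\cap X|$. No vertex $y$ has $b_T(y)=0$, since it would be equivalent to
every vertex of~$T$. If $b_T(y)=1$ and $S\subseteq T$ blocks~$y$, then
$y\in L(T-v)$ for all $v\in S$. So $S+y$ lies inside $X$ or inside~$Y$. Adding
the number of such vertices $y$ to the sum in~\eqref{eqn:count}, we obtain
\begin{align}
2n\le\binom tr\Delta+\min\left\{|X|,\binom ar\Delta\right\}
+\binom{t-a}{r}\Delta.\label{eqn:key}
\end{align}
It remains to choose $T$ so that \eqref{eqn:key} fails.

Suppose first that $(k,t)=(3,4)$, so $\Delta<n/4$. Using \eqref{eqn:greedy}
and~\eqref{eqn:X}, choose two vertices of $T$ in $X$, a third in $Y$, and then
a fourth. If $a=2$, then \eqref{eqn:key} gives $2n\le8\Delta$. If $a=3$, then
it gives $2n\le6\Delta+n/2$. Both are false.

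In every other case, $\beta=\beta(k,t,l)$ for some $l\le(t-2)/2$; when $k=3$
and $t\ge5$, this holds with $l=1$. By \eqref{eqn:X} and the second and third
terms of $\beta(k,t,l)$,
\[
|X|\ge\binom lr\beta n+t\qquad\text{and}\qquad
|Y|\ge\frac n2\ge\max\left\{t,\binom{2l+1}{r}\beta n\right\}.
\]
So by~\eqref{eqn:greedy} we may choose the first $l+1$ vertices of $T$ in $X$
and the next $l+1$ in~$Y$. Then $l+1\le a\le t-l-1$. Since
$\binom ar+\binom{t-a}r$ is convex in~$a$, inequality~\eqref{eqn:key} and the
first term of $\beta(k,t,l)$ give
\[
2n\le\left(\binom tr+\binom{l+1}r+\binom{t-l-1}r\right)\Delta
\le\frac{2\Delta}{\beta}<2n,
\]
a contradiction.
\end{proof}

\section{Fractional $K_t^k$-factors}\label{sec:frac}

Throughout this section $H$ is $\beta$-dense and $q=n/t$, so $q\ge3$. As
in~\cite{KM,LM13}, we order the vertices by a weight function from Farkas'
lemma and build a clique greedily. The new ingredient is an exchange, in
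Lemma~\ref{lma:frac}, which controls the last vertex of the clique.

Suppose that $V$ is labelled as~$[n]$. A $(t-1)$-clique is \emph{low} if it
meets $\{1,2\}$ and has at least $j+1$ vertices in $[jq]$ for every
$j\in[t-2]$. Let $T_0$ be the $(t-1)$-clique built by always adding the least
available vertex. Then $1,2\in T_0$. For $j\in[t-2]$, we have
\[
\binom jr\Big/m\le\frac{j(j-1)}{(t-1)(t-2)}\le\frac jt,
\]
and so $\binom jr\Delta<jq$. By~\eqref{eqn:greedy}, the $(j+1)$th vertex of
$T_0$ lies in~$[jq]$. Thus $T_0$ is low.

\begin{prp}\label{prp:order}
If $H$ has no fractional factor, then $V$ can be labelled as $[n]$ so that
\begin{align}
b_T(y)\ge1\quad\text{for every low clique $T$ and every $y\in[n-q]$.}
\label{eqn:low}
\end{align}
\end{prp}

\begin{proof}
Take $w$ from Lemma~\ref{lma:farkas}, and label $V$ so that $w$ is
non-decreasing. If \eqref{eqn:low} fails for $T$ and $y$, then $K=T+y$ is a
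$t$-clique. Let $K_0$ be any $t$-clique containing~$T_0$. Listed in increasing
order, the vertices of $K$ and of $K_0$ are bounded term by term by
\[
(2,q,2q,\dots,(t-1)q)\qquad\text{and}\qquad(1,q,2q,\dots,(t-2)q,n)
\]
respectively. Partition $[n]$ into the sets $C_i=\{i,i+q,\dots,i+(t-1)q\}$ for
$i\in[q]$, and then swap the largest elements of $C_1$ and~$C_q$. Now
$w(C_1)\ge w(K_0)\ge0$, and $w(C_i)\ge w(K)\ge0$ for $i\ge2$. This contradicts
$w(V)<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i) and (iii)}

Define
\[
\sigma=\frac{t-1}{t}\max\left\{\frac1m,\
\frac{2}{\binom tr+\binom{t-k}{r}}\right\}.
\]

\begin{lma}\label{lma:frac}
The number $\alpha=\min\{\beta,\sigma\}$ is admissible.
\end{lma}

\begin{proof}
Suppose that $H$ is $\alpha$-dense and has no fractional factor. Label $V$ as
in Proposition~\ref{prp:order}. By \eqref{eqn:low} and~\eqref{eqn:count},
\begin{align}
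n-q\le\sum_{y\in[n-q]}b_{T_0}(y)\le m\Delta<n.\label{eqn:first}
\end{align}
So fewer than $q$ vertices $y\in[n-q]$ have $b_{T_0}(y)\ge2$, and some
$u\in[q]$ has $b_{T_0}(u)=1$. Then $U=T_0+u$ is a $t$-set in which exactly one
$k$-subset $e$ is not an edge. For each $x\in e$ the set $U-x$ is a clique,
and it is low because $u\in[q]$ and $1,2\in U$.

Let $y\in[n-q]$. By~\eqref{eqn:low}, for each $x\in e$ some $r$-subset of
$U-x$ blocks~$y$. Hence either $b_U(y)\ge2$, or $y$ is blocked by an
$r$-subset of $U\setminus e$. In both cases $b_U(y)+b_{U\setminus e}(y)\ge2$.
Summing over $y$ gives
\begin{align}
2(n-q)\le\left(\binom tr+\binom{t-k}r\right)\Delta.\label{eqn:second}
\end{align}
By \eqref{eqn:first} and~\eqref{eqn:second} we have $\Delta\ge\sigma n$, a
contradiction.
\end{proof}

Since $\sigma\ge(1-1/t)/m\ge(1-1/t)\beta$, Lemmas \ref{lma:round}
and~\ref{lma:frac} give Theorem~\ref{thm:main}(iii). They also give
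Theorem~\ref{thm:main}(i), by the following calculation.

\begin{prp}
If $(k,t)$ is not critical, then $\beta\le\sigma$.
\end{prp}

\begin{proof}
If $k=3$, then $\binom t2+\binom{t-3}2=t^2-4t+6$, and the claim follows from
\[
(t-1)(t^2-3t+4)-t(t^2-4t+6)=t-4\ge0.
\]
Let $k\ge4$. If $t\le2k-3$, then
$\beta\le2/\binom tr=2(t-r)/(tm)\le(t-1)/(tm)$. If $(k,t)=(4,6)$, then
$\beta=1/12=(t-1)/(tm)$.

Finally, let $t\ge2k=2r+2$. As $\beta\le1/m$, it is enough to show that
\[
\binom tr+\binom{t-k}r\le\left(2-\frac2t\right)m.
\]
For $(k,t)=(4,8)$ this reads $60\le61.25$. Otherwise $r(t-2r)/(t-r)\ge4/3$.
Using $r\ge3$ and $r/t\le1/2$, we get
\begin{align*}
\frac1m\binom{t-k}r=\prod_{i=1}^r\frac{t-r-i}{t-i}
&\le\left(1-\frac rt\right)^2\frac{t-2r}{t-r}\\
&\le\left(1-\frac{3r}{2t}\right)\frac{t-2r}{t-r}
\le\frac{t-2r}{t-r}-\frac2t.
\end{align*}
Adding $\binom tr/m=t/(t-r)$ completes the proof.
\end{proof}

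\subsection{Proof of Theorem~\ref{thm:main}(ii)}

For critical pairs, we average over many exchanges instead of making just one.
By the rounding lemma, it suffices to prove the following.

\begin{lma}
If $k$ is sufficiently large and $t\in\{2r,2r+1\}$, then $\beta$ is
admissible.
\end{lma}

\begin{proof}
Suppose that $H$ has no fractional factor, and label $V$ as in
Proposition~\ref{prp:order}. Let $A$ be the set of $y\in[n-2q]$ with
$b_{T_0}(y)=1$. For $y\in A$, let $S_y\subseteq T_0$ be the $r$-set that
blocks~$y$. By \eqref{eqn:low} and~\eqref{eqn:first}, $|A|>(1-3/t)n$. As
$r\ge3$, for $j\in[t-3]$ we have
\[
\binom{j+1}r\Big/m\le\frac{(j+1)j(j-1)}{(t-1)(t-2)(t-3)}\le\frac jt,
\]
so $T_0$ has at least $j+2$ vertices in~$[jq]$. Hence $T_0-z+y$ is a low
clique whenever $y\in A$ and $z\in S_y$.

For distinct $y,y'\in A$, let $\mathcal F(y,y')$ be the family of $(r-1)$-sets
$P\subseteq T_0$ such that $P+y+y'$ is not an edge. Let
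$z\in S_y\cap S_{y'}$. By~\eqref{eqn:low}, some $r$-subset of $T_0-z+y$
blocks~$y'$, and this subset must contain~$y$. Thus every vertex of
$S_y\cap S_{y'}$ is missed by some member of $\mathcal F(y,y')$.

Put $f_y(P)=2$ if $|S_y\setminus P|\ge k/2$, and $f_y(P)=1$ otherwise. We
claim that
\[
c(y,y'):=\sum_{P\in\mathcal F(y,y')}\bigl(f_y(P)+f_{y'}(P)\bigr)\ge
\begin{cases}
3&\text{if }S_y\cap S_{y'}\ne\emptyset,\\
4&\text{if }|S_y\cap S_{y'}|\ge k/2.
\end{cases}
\]
In both cases $\mathcal F(y,y')$ is non-empty, and the claim is clear if it
has at least two members. If $\mathcal F(y,y')=\{P\}$, then $P$ is disjoint
from $S_y\cap S_{y'}$, which gives the second bound. It also gives
$|S_y\setminus P|+|S_{y'}\setminus P|\ge2r-|P|=k$, and hence the first.

For an $r$-set $S\subseteq T_0$, let $g$ be the number of $r$-sets
$S'\subseteq T_0$ with $|S\cap S'|<k/2$, and let $h$ be the number of
$(r-1)$-sets $P\subseteq T_0$ with $|S\setminus P|\ge k/2$. These numbers do
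not depend on~$S$. At most one $r$-subset of $T_0$ is disjoint from $S$, and
each $r$-set blocks at most $\Delta$ vertices. Summing over ordered pairs, we
get
\[
|A|\bigl(4(|A|-1)-(g+3)\Delta\bigr)\le\sum_{y\ne y'}c(y,y')
\le2|A|\left(\binom{t-1}{r-1}+h\right)\Delta.
\]
Since $\binom{t-1}{r-1}\le m$ and $1\le\Delta<n/m$, it follows that
\[
4(1-3/t)\le(2m+2h+g+7)/m.
\]
For uniformly random $S'$ and $P$, both $|S\cap S'|$ and $|S\setminus P|$ are
hypergeometric, with mean $k/2+O(1)$ and variance $\Theta(k)$. By the central
limit theorem for such variables, $g,h\le(1/2+o(1))m$ as $k\to\infty$. So the
right-hand side is at most $7/2+o(1)$, while the left-hand side tends to~$4$.
This is a contradiction for large~$k$.
\end{proof}

\section{Remarks on the critical pairs}\label{sec:remarks}

The almost perfect tiling used in the original proof,
\cite[Proposition~6.1]{LM15}, is derived from the following statement. It is
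the upper bound in Theorem~1.6 of the arXiv version of~\cite{LM13}.

\begin{thm}[\cite{LM13}]\label{thm:published}
Let $t\ge k\ge3$, and let $G$ be a $t$-partite $k$-graph with classes of
size~$q$. Suppose that any $k-1$ vertices from distinct classes form an edge
with at least $\lceil(1-1/m)q\rceil+1$ vertices of each other class. Then $G$
has a fractional factor.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:LM} for all pairs, assuming
Theorem~\ref{thm:published}]
Let $0<\alpha<\beta$, and let $H$ be a large $\alpha$-dense $k$-graph. Split
$V$ at random into $t$ classes of size $q=n/t$. By Lemma~\ref{lma:hoeffding}
and a union bound, with positive probability every $r$-set blocks at most
$(\alpha+o(1))q$ vertices of each class. As $\alpha<1/m$,
Theorem~\ref{thm:published} applies to the resulting $t$-partite subgraph.
Hence $\alpha$ is admissible. Now apply the rounding lemma with $\alpha$ close
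to~$\beta$.
\end{proof}

We have not been able to justify one step in the proof of
Theorem~\ref{thm:published} given in the arXiv version of~\cite{LM13}. Let
$\widetilde\delta$ be the codegree bound in the theorem, and let
$\rho(j)=q-\binom{j-1}{k-1}(q-\widetilde\delta)$, which is denoted there
by~$r(j)$. The last display of that proof multiplies a lower bound on a sum of
vertex weights by
\[
\rho(t)-\frac{\rho(k)-\rho(t)}{t-k}.
\]
But $\rho(t)\le2m$, whereas $\rho(k)=\widetilde\delta$ grows linearly
with~$q$. So this coefficient is negative for large $q$, and multiplying by it
reverses the inequality. We know of no counterexample to the statement itself.
The proof of Theorem~\ref{thm:main} does not use it.

\section{Closing remarks}

Theorem~\ref{thm:LM} contains a Tur\'an-type bound, which explains why the
greedy clique alone is not enough in Section~\ref{sec:frac}. Let $G$ be a
$K_t^k$-free $k$-graph of order $N$. Add $N/(t-1)-O(1)$ new vertices, so that
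the new order $n$ is a multiple of $t$ and fewer than $n/t$ vertices are new.
Make every $k$-set that contains a new vertex an edge. This leaves $\Delta$
unchanged, and there is no $K_t^k$-factor. So Theorem~\ref{thm:LM} implies
that
\[
\delta_{k-1}(G)\le\left(1-\frac{t}{t-1}\beta(k,t)+o(1)\right)N.
\]
For the smallest critical pair, $(k,t)=(4,7)$, the constant here is $113/120$.
The greedy argument gives $19/20$, and the exchange in Lemma~\ref{lma:frac}
gives $17/18$. It would be interesting to find a short argument that closes
this difference, and more generally to prove Theorem~\ref{thm:published} for
large~$q$.

\end{document}
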